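\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\adj}{\mathsf{adj}}
\newcommand{\dg}{\mathsf{deg}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\patrascu}{P\u{a}tra\c{s}cu}

\title{Tight Cell-Probe Bounds for Accessible Interval Graphs\\ and Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex interval graph in universal interval representation carries $\log(n!)$ bits of information. Chakraborty, Engels, Jo and Liu
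showed that answering both adjacency and degree queries with $t$ probes to cells of $\Theta(\log n)$ bits requires $n/(\log n)^{O(t)}$
further bits. We replace the exponential dependence on $t$ by a linear one.
\begin{itemize}
    \item For some constant $c>0$ and all $t\le c\log n/\log\log n$, the redundancy is $\Omega(n/t)$. In particular, the optimal redundancy
          for constant query time is $\Theta(n)$.
    \item For every constant $K$, redundancy $O(n/\log^K n)$ is achievable with $O(\log n/\log\log n)$ probes. Hence the optimal query time
          is $\Theta(\log n/\log\log n)$ for every redundancy between $n/\log^K n$ and $n\log\log n/\log n$.
    \item If the redundancy is $n^{1-\Omega(1)}$ and either query takes constant time, then the other one takes $n^{\Omega(1)}$ time.
\end{itemize}
The bound $\Omega(n/t)$ also holds, in the same range of $t$, for storing a permutation $\pi$ under the single query $\pi(i)$. So the query
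time of the succinct permutations of Munro, Raman, Raman and Rao is optimal even without inverse queries.
\end{abstract}

\section{Introduction}\label{sec:intro}
A data structure for a family of $N$ objects needs at least $\log N$ bits (logarithms are binary). The space it uses beyond this minimum is
its \emph{redundancy}. For several basic problems, redundancy falls very quickly as the query time grows. For instance, rank and select on
a string of $n$ bits can be supported in constant time with redundancy $n/\log^K n$, for any constant $K$~\cite{Pat08}.

Chakraborty, Engels, Jo and Liu~\cite{CEJL23} studied this trade-off for \emph{accessible} representations of interval graphs, which must
answer queries in terms of the vertex labels supplied with the input. They found that adjacency alone, or degree alone, can be supported in
constant time with redundancy $n^{1-\Omega(1)}$, and that the two together cannot. Their lower bound has the same shape as the one for
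rank~\cite{PV10}. It leaves open whether interval graphs, like bit strings, admit constant query time with redundancy $n/\log^K n$.

We show that they do not. Constant query time requires linear redundancy, and redundancy $n/\log n$ already requires
$\Omega(\log n/\log\log n)$ probes. Both bounds are optimal.

\subsection{The Set-up}\label{sec:setup}
We write $[n]=\{1,\dots,n\}$ and $[i,n]=\{i,\dots,n\}$. In the \emph{universal interval representation} of~\cite{CEJL23}, the input is a
sequence $(e_1,\dots,e_n)$ with $e_i\in[i,n]$, and vertex $i$ stands for the interval $[i,e_i]$. There are $n!$ inputs, and every interval
graph on $n$ vertices is isomorphic to one of them. The query $\adj(i,j)$ asks whether the intervals of two vertices meet, and $\dg(i)$ asks
for the number of neighbors of $i$.

We work in the cell-probe model with word size $w=\Theta(\log n)$. The input is preprocessed into a table of $w$-bit cells. A deterministic
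query algorithm reads cells adaptively, and its time is the worst-case number of cells read. A data structure of $\log(n!)+r$ bits has
redundancy $r$. Throughout, $n$ is sufficiently large, query times are at least $1$, and constants may depend on those in $w=\Theta(\log n)$.

\subsection{Our Contribution}\label{sec:contribution}
Suppose that $\adj$ takes time $t_1$ and $\dg$ takes time $t_2$. The main theorem of~\cite{CEJL23} gives $r\ge n/(\log n)^{O(t_1+t_2)}$, and
we know of no later improvement. Our main result is the following.

\begin{theorem}\label{thm:main}
    There is a constant $c>0$ with the following property. If a data structure for interval graphs in universal interval representation
    answers $\adj$ in time $t_1$ and $\dg$ in time $t_2$, where $t_1+t_2\le c\log n/\log\log n$, then its redundancy is
    \[
        r=\Omega\left(\frac{n}{t_1+t_2}\right).
    \]
\end{theorem}

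The restriction on the query time is necessary, up to the value of $c$.

\begin{theorem}\label{thm:upper}
    For every constant $K\ge1$, interval graphs in universal interval representation can be stored in $\log(n!)+O(n/\log^K n)$ bits so that
    $\adj$ and $\dg$ both take time $O(\log n/\log\log n)$.
\end{theorem}

Constant time is possible with redundancy $O(n)$, essentially by~\cite{ACJS21} (see Section~\ref{sec:upper}). Two regimes of the problem are
therefore settled up to constant factors.

\begin{corollary}\label{cor:tight}
    For data structures supporting both $\adj$ and $\dg$:
    \begin{enumerate}[label=(\roman*)]
        \item the optimal redundancy for constant query time is $\Theta(n)$;
        \item if $K\ge1$ is a constant and $n/\log^K n\le r\le n\log\log n/\log n$, then the optimal query time for redundancy $r$ is
              $\Theta(\log n/\log\log n)$.
    \end{enumerate}
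\end{corollary}

In the range of (ii), the bound of~\cite{CEJL23} does not exclude constant time. That bound is also vacuous once one of the two queries takes
logarithmic time. Our method continues to work in this case, as long as the other query is fast.

\begin{theorem}\label{thm:unbalanced}
    There is a constant $c>0$ with the following property. If a data structure for interval graphs in universal interval representation
    answers $\adj$ in time $t_1$ and $\dg$ in time $t_2$, where $\min\{t_1,t_2\}\cdot\log(t_1\log n+t_2)\le c\log n$, then its redundancy is
    \[
        r=\Omega\left(\frac{n}{t_1\log n+t_2}\right).
    \]
    In particular, if $r\le n^{1-\Omega(1)}$ and $\min\{t_1,t_2\}=O(1)$, then $\max\{t_1,t_2\}\ge n^{\Omega(1)}$.
\end{theorem}

Each of the two single-query data structures in~\cite{CEJL23} answers the other query in $O(n)$ time. By Theorem~\ref{thm:unbalanced},
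polynomial time is unavoidable there.

The same argument applies to permutations.

\begin{theorem}\label{thm:perm}
    There is a constant $c>0$ with the following property. If a data structure stores an arbitrary permutation $\pi$ of $[n]$ in
    $\log(n!)+r$ bits and returns $\pi(i)$ in time $t\le c\log n/\log\log n$, then $r=\Omega(n/t)$.
\end{theorem}

Thus the $\Theta(n)$ redundancy of a plain array is optimal for constant time. Munro, Raman, Raman and Rao~\cite{MRRR12} support $\pi$ and
$\pi^{-1}$ in time $O(\log n/\log\log n)$ with redundancy $O(n(\log\log n)^5/\log^2n)$. Alekseev, G\"o\"os, Myasnikov, Riazanov and
Sokolov~\cite{AGMRS25} ask whether one can do better when only $\pi$ is needed. Theorem~\ref{thm:perm} shows that, at this redundancy, the
time cannot be improved by more than a constant factor.

\paragraph{What remains open.}
For query times $t$ with $\omega(1)\le t\le c\log n/\log\log n$, our results place the optimal redundancy between $\Omega(n/t)$ and $O(n)$.
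We conjecture that it is $\Theta(n)$ for all $t=o(\log n/\log\log n)$, for both problems, but we do not prove this. Nor do we determine the
optimal query time when $r=n/(\log n)^{\omega(1)}$.

\subsection{Previous Techniques}\label{sec:previous}
The lower bound of~\cite{CEJL23} uses round elimination, in the form developed for succinct data structures by \patrascu{} and
Viola~\cite{PV10} and by Liu and Yu~\cite{LY20}. Each round saves a constant number of probes on average, and multiplies the number of freely
available bits by $(\log n)^{O(1)}$. This is the source of the exponential loss, and we do not use round elimination. We do use an
observation from~\cite{CEJL23}: one degree query and two well-chosen adjacency queries reveal how many intervals end before a given point.

Golynski~\cite{Gol09} proved that supporting $\pi$ in time $t$ and $\pi^{-1}$ in time $t'$ requires redundancy $\Omega(n\log n/(tt'))$,
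provided that $t$ and $t'$ are below a small multiple of $\log n/\log\log n$. He deletes cells and describes the lost answers by pairing up
forward and inverse queries that read the same deleted cell. Our final encoding follows this idea.

For permutations without inverse queries, the earlier bounds that we know come from lower bounds for sampling. Yu and Zhan~\cite{YZ24}
obtained redundancy $n^{1-o(1)}$ for $o(\log n/\log\log n)$ nonadaptive probes. Alekseev et al.~\cite{AGMRS25} obtained
$n^{1-O(\varepsilon)}$ for $n^{\varepsilon}$ nonadaptive probes, and $n^{\Omega(1)}$ for $(\log n)^{1/2-\varepsilon}$ adaptive probes.
Theorem~\ref{thm:perm} improves the adaptive bound in both the redundancy and the number of probes. Like theirs, our proof sets high entropy
against the absence of collisions. Unlike theirs, it assumes that the table has $O(n)$ cells, so it is not a lower bound for general
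samplers.

We phrase the argument in terms of certificates, that is, nondeterministic cell probes (see Wang and Yin~\cite{WY14}). That certificates for
different answers must be incompatible is a classical tool in query complexity~\cite{BI87}. We also use Shearer's inequality~\cite{CGFS86}
and the chain rule for entropy in a random order, as in Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad97}.

\section{Technical Overview}\label{sec:overview}
This section is informal. Let $T$ denote the query time, up to a constant factor.

\subsection{The Obstacle to Applying Golynski's Technique}
Suppose that a table stores a map $f$, and delete a few of its cells. Consider an index $i$ whose query runs into a deleted cell $c$. If an
inverse query were available, we could run it on every value $v$ and see which values also run into $c$. There are typically only $O(T)$ of
them. So $f(i)$ could be described with $O(\log T)$ bits, and all the answers lost with $c$ could be described with $O(T\log T)$ bits. When
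this is much less than $w$, deleting cells compresses the table.

For $f(i)=e_i$ there is no inverse query, but there is a short \emph{certificate} for the inverse. To certify that $i$ is the only interval
ending at $v$, it is enough to exhibit the cells showing that $e_i=v$ and the cells showing that exactly one interval ends at $v$. The
obstacle is that a certificate cannot be run. Once one of its cells is deleted, the decoder cannot tell where it was.

\subsection{Replacing the Inverse Query by a Sample}
Let $X$ be the true table. The decoder forgets a further $\Theta(1/T)$ fraction of the cells and draws a random valid table $X'$ consistent
with what remains. It knows all the certificates of $X'$. We show that for a typical deleted cell $c$, the following holds with constant
probability: either $X'$ already maps $i$ to the correct value $v$, or its certificates for $i$ and for $v$ both contain $c$. In both cases
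$v$ belongs to a list of $O(T^2)$ candidates that can be read off from $X'$.

To see why, suppose that the statement fails. Then writing the word $X_c$ into $X'$ creates two certificates that contradict each other. They
involve at most $2T$ cells, so with probability at least $1/2$ the contradiction is still visible after a $1/(4T)$ fraction of the cells is
hidden. A visible contradiction rules out a possible content of $c$. But if the redundancy is much smaller than $n/T$, then a typical cell is
almost uniformly distributed given all but a $1/(4T)$ fraction of the others. Hence such contradictions are rare.

The proof thus uses two deletion rates. The rate $\Theta(1/T)$ is used only inside the decoder's experiment, and it determines the bound
$n/T$. The cells actually deleted have the lower rate $\Theta(1/(Tw))$, so that few certificates lose two cells.

\subsection{Upper Bound Techniques}
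We store $(e_1,\dots,e_n)$ in a multiary wavelet tree~\cite{GGV03,FMMN07} of depth $O(\log n/\log\log n)$. It returns any $e_i$ and counts
the endpoints below any threshold, which is enough for both queries. Stored plainly, it takes at least $n\log n=\log(n!)+\Theta(n)$ bits,
because it ignores the constraint $e_i\ge i$. We cut each level into short blocks and compress each block according to its own symbol
frequencies, using \patrascu's augmented B-trees~\cite{Pat08}. As in fixed-block compression boosting~\cite{KP11}, the blocks adapt to the
local distribution, and this recovers almost all of the loss.

\section{Preliminaries}\label{sec:prelim}
For an input $(e_1,\dots,e_n)$, define
\[
    R(v)=|\{j:e_j<v\}|\quad(v\in[n+1]),\qquad h(v)=R(v+1)-R(v)=|\{j:e_j=v\}|\quad(v\in[n]).
\]
\begin{proposition}\label{prop:queries}
    For $i<j$, the answer to $\adj(i,j)$ is true if and only if $j\le e_i$. Moreover, $\dg(i)=e_i-1-R(i)$, and $R(i)$ depends only on
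    $e_1,\dots,e_{i-1}$.
\end{proposition}
\begin{proof}
    The first statement is immediate. Every $j$ with $e_j<i$ satisfies $j<i$, which gives the last statement. It also shows that $i$ has
    $i-1-R(i)$ neighbors smaller than $i$. There are $e_i-i$ larger ones.
\end{proof}
In particular, distinct inputs must be stored in distinct tables.

\paragraph{Terminology for certificates.}
Let $\Sigma=\{0,1\}^w$, and let $\cX\subseteq\Sigma^m$ be a nonempty set of \emph{valid} tables. Its \emph{deficiency} is
$\rho=mw-\log|\cX|$. We always write $X$ for a uniformly random member of $\cX$. For $U\subseteq[m]$, the restriction of a table $x$ to $U$
is $x_U$, and $\overline U=[m]\setminus U$. A \emph{$p$-random} subset of a set contains each element independently with probability $p$,
and is independent of $X$.

Suppose that each $x\in\cX$ is associated with a map $f_x\colon[n]\to[n]\cup\{\bot\}$. We consider $2n$ \emph{questions} about $x$. For
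$i\in[n]$, the question $\val(i)$ has answer $f_x(i)$. For $v\in[n]$, the question $\pre(v)$ has as its answer the set $f_x^{-1}(v)$.

\begin{definition}\label{def:cert}
    A set $C\subseteq[m]$ is a \emph{certificate} for a quantity in $x\in\cX$ if the quantity has the same value in every $y\in\cX$ with
    $y_C=x_C$. A set $A\subseteq[m]$ is a \emph{sequential certificate} for $i\in[n]$ in $x$ if $f_y(i)=f_x(i)$ for every $y\in\cX$ such
    that $y_A=x_A$ and $f_y(j)=f_x(j)$ for all $j<i$.

    For $1\le t\le T$, the pair $(\cX,f)$ is \emph{$(t,T)$-certifiable} if, in every $x\in\cX$, every question has a certificate of size at
    most $T$ and every $i\in[n]$ has a sequential certificate of size at most $t$.
\end{definition}

The cells that a query algorithm reads form a certificate for its answer. A union of certificates certifies all the quantities involved. A
certificate for $\val(i)$ is also a sequential certificate for $i$, so one may always take $t=T$. The case $t<T$ is needed only for
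Theorem~\ref{thm:unbalanced}.

\paragraph{Useful lemmas.}
We write $H$ for Shannon entropy. By Pinsker's inequality, a distribution $\mu$ on $\Sigma$ is within total variation distance
$\sqrt{w-H(\mu)}$ of the uniform distribution. The next two lemmas are standard consequences of the chain rule.

\begin{lemma}\label{lem:uniform}
    For $c\in[m]$ and $u\in[0,1]$, let $\lambda_c(u)=w-H(X_c\mid U,X_U)$, where $U$ is a $u$-random subset of $[m]\setminus\{c\}$. Then
    $\sum_c\lambda_c(1-s)\le\rho/s$ for every $s\in(0,1]$.
\end{lemma}
\begin{proof}
    Give each cell an independent uniform time in $[0,1]$, and expand $H(X)$ by the chain rule in order of time. If $c$ has time $u$, the
    earlier cells form a $u$-random subset of $[m]\setminus\{c\}$. Averaging over the times gives $\rho=\sum_c\int_0^1\lambda_c(u)\,du$.
    Each $\lambda_c$ is nonnegative, and it is nondecreasing because conditioning does not increase entropy. So its integral is at least
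    $s\lambda_c(1-s)$.
\end{proof}

\begin{lemma}\label{lem:shearer}
    Let $F$ be a function of $X$, and let $D$ be a $p$-random subset of $[m]$. Then $H(F\mid D,X_{\overline D})\ge pH(F)-\rho$.
\end{lemma}
\begin{proof}
    Every fixed set $U$ satisfies $H(X_U\mid F)\ge\sum_{c\in U}H(X_c\mid X_1,\dots,X_{c-1},F)$. Averaging gives Shearer's inequality
    $H(X_{\overline D}\mid D,F)\ge(1-p)H(X\mid F)=(1-p)(H(X)-H(F))$. Also $H(X_{\overline D}\mid D)\le(1-p)mw$. Hence
    \[
        H(F\mid D,X_{\overline D})=H(F)+H(X_{\overline D}\mid D,F)-H(X_{\overline D}\mid D)\ge pH(F)-(1-p)\rho.\qedhere
    \]
\end{proof}

The upper bound uses the following result. An \emph{aB-tree} is a complete $B$-ary tree whose $b$ leaves hold the symbols of a string. Each
node has a label from a set $\Phi$. The label of a leaf is a fixed function of its symbol, and the label of an internal node is a fixed
function of the labels of its children. Let $N(b,\varphi)$ be the number of strings whose root label is $\varphi$. In our application the
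label of a leaf determines its symbol.

\begin{lemma}[{\cite[Theorem 8]{Pat08}}]\label{lem:abtree}
    Let $B=O(w/\log(b+|\Phi|))$. An aB-tree with $b$ leaves and root label $\varphi$ can be stored in $\log N(b,\varphi)+2$ bits so that,
    given $\varphi$, one can walk from the root to a leaf in $O(\log_Bb)$ probes, learning the labels of all children of the nodes visited.
\end{lemma}
The look-up tables used in~\cite{Pat08} do not depend on the string, so they cost nothing in the cell-probe model.

\section{The Lower Bound}\label{sec:lower}
All three lower bounds follow from one statement about certificates, which we prove in Section~\ref{sec:certificate}.

\begin{lemma}[Certificate Bound]\label{lem:certificate}
    For all constants $0<\alpha\le1\le\beta$ there is $\gamma>0$ such that the following holds for all sufficiently large $n$. Let
    $(\cX,f)$ be $(t,T)$-certifiable, and suppose that
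    \[
        m\le\beta n,\qquad w\le\beta\log n,\qquad H(f_X)\ge\alpha n\log n,\qquad t\log(2T)\le\gamma\log n.
    \]
    Then $\rho\ge\gamma n/T$.
\end{lemma}

We first derive the theorems. In each of them we may assume $r\le n$. The data structure then occupies
$m=\lceil(\log(n!)+r)/w\rceil=O(n)$ cells, so the first two conditions hold for a constant $\beta$. The set of all its $n!$ tables has
deficiency at most $r+w$.

\begin{proposition}\label{prop:certs}
    In every table of a data structure that answers $\adj$ in time $t_1$ and $\dg$ in time $t_2$:
    \begin{enumerate}[label=(\roman*)]
        \item $e_i$ has a certificate of size at most $2t_1$;
        \item $h(v)$ has a certificate of size at most $4t_1+2t_2$;
        \item the set $\{i:e_i=v\}$ has a certificate of size at most $4t_1+2t_2+2t_1h(v)$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    For (i), take the cells read by $\adj(i,e_i)$ and by $\adj(i,e_i+1)$, omitting the first query if $e_i=i$ and the second if $e_i=n$.
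    For (ii), recall that $R(v)=e_v-1-\dg(v)$ for $v\le n$, and that $R(n+1)=n$. So each of $R(v)$ and $R(v+1)$ has a certificate of size at
    most $2t_1+t_2$. For (iii), certify $h(v)$, and certify $e_i$ for each of the $h(v)$ members of the set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $\cX$ be the set of all $n!$ tables. We keep only the intervals that do not share their right endpoint:
    \[
        f_x(i)=\begin{cases}e_i&\text{if }h(e_i)=1,\\ \bot&\text{otherwise.}\end{cases}
    \]
    To certify $\val(i)$, certify $e_i$ and $h(e_i)$. To certify $\pre(v)$, certify $h(v)$ and, if $h(v)=1$, the endpoint of the unique
    interval ending at $v$. By Proposition~\ref{prop:certs}, $(\cX,f)$ is $(T,T)$-certifiable for $T=6(t_1+t_2)$.

    Next we bound $H(f_X)$. Under $X$, the endpoints are independent and $e_i$ is uniform on $[i,n]$. For $i\le v$, the probability that
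    interval $i$ is the only one ending at $v$ is at least
    \[
        \frac1n\prod_{j=1}^{v}\left(1-\frac1{n-j+1}\right)=\frac{n-v}{n^2}.
    \]
    So the number $Z$ of indices with $f_X(i)\ne\bot$ satisfies $\E[Z]\ge\sum_{v}v(n-v)/n^2\ge n/7$. If a map $g$ differs from $\bot$ at
    exactly $k$ indices, then
    \[
        \Pr[f_X=g]\le\prod_{i:\,g(i)\ne\bot}\frac1{n-i+1}\le\frac1{k!}.
    \]
    Since $\log(k!)\ge k\log(k/3)$ and the latter function is convex,
    \[
        H(f_X)\ge\E[\log(Z!)]\ge\frac n7\log\frac n{21}\ge\frac18\,n\log n.
    \]
    Let $\gamma$ be given by Lemma~\ref{lem:certificate} for $\alpha=1/8$, and take $c=\gamma/6$. If $t_1+t_2\le c\log n/\log\log n$, then
    $2T\le\log n$ and so $T\log(2T)\le\gamma\log n$. The lemma gives $r\ge\gamma n/T-w=\Omega(n/(t_1+t_2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbalanced}]
    For a uniformly random input, $h(v)$ is a sum of independent indicators, and its mean is at most $\sum_{j\le n}1/j\le\log n$. For
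    $k=\lceil6\log n\rceil$ we therefore have $\Pr[h(v)\ge k]\le(\log n)^k/k!\le2^{-k}\le n^{-6}$. Let $\cX$ consist of the tables of the
    inputs with $h(v)\le6\log n$ for all $v$. Then $|\cX|\ge n!/2$, so $\rho\le r+w+1$.

    Put $f_x(i)=e_i$. Then $H(f_X)=\log|\cX|\ge\frac12n\log n$. Write $\tau=t_1\log n+t_2$. By Proposition~\ref{prop:certs}, every question
    has a certificate of size at most $T=16\tau$. There are two choices of sequential certificate for $i$. One is the certificate for $e_i$.
    The other is the set of cells read by $\dg(i)$, because $\dg(i)$ and $e_1,\dots,e_{i-1}$ determine $e_i$ by
    Proposition~\ref{prop:queries}. So $(\cX,f)$ is $(t,T)$-certifiable with $t=\min\{2t_1,t_2\}$.

    Let $\gamma$ be given by Lemma~\ref{lem:certificate} for $\alpha=1/2$, and take $c=\min\{\gamma/4,1/2\}$. The hypothesis gives
    $t\log(2T)\le4\min\{t_1,t_2\}\log\tau\le\gamma\log n$, and also $\tau\le\sqrt n$. Hence $r\ge\gamma n/T-w-1=\Omega(n/\tau)$.

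    For the last statement, let $\min\{t_1,t_2\}=O(1)$ and $r\le n^{1-\Omega(1)}$. If the hypothesis fails, then $\tau\ge n^{\Omega(1)}$. If
    it holds, then $r=\Omega(n/\tau)$ gives the same conclusion. Finally, $\max\{t_1,t_2\}\ge\tau/(2\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
    Let $\cX$ be the set of all $n!$ tables, and let $f_x$ be the permutation stored in $x$. Since every $f_x$ is a bijection, the cells
    read by the query $\pi(i)$ certify both $\val(i)$ and $\pre(f_x(i))$. So $(\cX,f)$ is $(t,t)$-certifiable, and
    $H(f_X)=\log(n!)\ge\frac12n\log n$. Lemma~\ref{lem:certificate} with $\alpha=1/2$ and $c=\gamma$ gives $r\ge\gamma n/t-w=\Omega(n/t)$.
\end{proof}

\subsection{Proving the Certificate Bound}\label{sec:certificate}
For the rest of Section~\ref{sec:lower}, fix a $(t,T)$-certifiable pair $(\cX,f)$. The letter $c$ now denotes a cell. For every $x\in\cX$,
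fix a certificate $C_x(q)$ of size at most $T$ for each question $q$, and a sequential certificate $A_x(i)$ of size at most $t$ for each
$i\in[n]$. Define
\[
    W_x(i)=\begin{cases}C_x(\val(i))\cup C_x(\pre(f_x(i)))&\text{if }f_x(i)\ne\bot,\\ \emptyset&\text{otherwise,}\end{cases}
    \qquad\qquad s=\frac1{4T}.
\]
Note that $|W_x(i)|\le2T$. The next lemma takes the place of the missing inverse query. Its proof is in Section~\ref{sec:lists}.

\begin{lemma}[Short Lists]\label{lem:lists}
    Let $0<p\le s$ and $0<\delta\le1$, and let $D$ be a $p$-random subset of $[m]$. There are sets $L_1,\dots,L_n\subseteq[n]\cup\{\bot\}$
    determined by $(D,X_{\overline D})$, and a set $\Bad\subseteq D$ determined by $(D,X)$, such that:
    \begin{enumerate}[label=(\roman*)]
        \item $|L_i|\le12T^2/\delta$ for every $i$;
        \item $\E|\Bad|\le4p\bigl(\delta n+6\sqrt{mT\rho}\bigr)$;
        \item if $c\in D\setminus\Bad$ and $W_X(i)\cap D\subseteq\{c\}$, then $f_X(i)\in L_i$.
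    \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:certificate}]
    Apply Lemma~\ref{lem:lists} with $p=1/(4Tw)$ and $\delta=\alpha/(16\beta)$. An encoder who knows $(D,X)$ describes $f_X$ to a decoder
    who knows $(D,X_{\overline D})$, as follows.
    \begin{enumerate}
        \item For each $c\in D$ in increasing order, write one bit saying whether $c\in\Bad$. If so, also write $X_c$. The decoder now knows
              $X$ outside $D\setminus\Bad$.
        \item Process $i=1,\dots,n$ in order. Call $i$ \emph{settled} if $f_y(i)$ is the same for all $y\in\cX$ that agree with $X$ outside
              $D\setminus\Bad$ and satisfy $f_y(j)=f_X(j)$ for all $j<i$. If $i$ is settled, write nothing. Otherwise write one bit saying
              whether $f_X(i)\in L_i$. If it is, write its rank in $L_i$ using $\lceil\log(12T^2/\delta)\rceil$ bits. If it is not, write
              $f_X(i)$ using $\lceil\log(n+1)\rceil$ bits.
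    \end{enumerate}
    Having recovered $f_X(1),\dots,f_X(i-1)$, the decoder can tell whether $i$ is settled, and can compute $L_i$. So it recovers $f_X$, and
    it knows where the message ends. For each value of $(D,X_{\overline D})$, the possible messages therefore form a prefix-free set. By the
    source coding theorem and Lemma~\ref{lem:shearer}, the expected length of the message is at least
    \begin{equation}\label{eq:lower}
        H(f_X\mid D,X_{\overline D})\ge pH(f_X)-\rho.
    \end{equation}

    We now bound this length from above. Step~1 takes $pm+w\,\E|\Bad|$ bits in expectation. If $i$ is not settled, then $A_X(i)$ contains a
    cell $c\in D\setminus\Bad$. Since $D$ is independent of $X$, the expected number of unsettled indices is at most $ptn$. If moreover
    $f_X(i)\notin L_i$, then by Lemma~\ref{lem:lists}(iii) the set $W_X(i)$ contains a cell $c'\in D$ different from $c$. Given $X$, there
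    are at most $2tT$ pairs of distinct cells in $A_X(i)\times W_X(i)$, and each pair lies in $D$ with probability $p^2$. So the expected
    number of values written in full is at most $2tTp^2n$. Altogether, the expected length is at most
    \begin{equation}\label{eq:upper}
        pm+4pw\bigl(\delta n+6\sqrt{mT\rho}\bigr)+ptn\Bigl(2+\log\frac{12T^2}{\delta}\Bigr)+2tTp^2n\lceil\log(n+1)\rceil.
    \end{equation}
    Comparing \eqref{eq:lower} with \eqref{eq:upper} and dividing by $p=1/(4Tw)$, we obtain
    \begin{equation}\label{eq:master}
        H(f_X)\le4wT\rho+m+4\delta wn+24w\sqrt{mT\rho}+tn\left(2+\log\frac{12T^2}{\delta}+\frac{\lceil\log(n+1)\rceil}{2w}\right).
    \end{equation}
    From $\beta nw\ge mw\ge H(f_X)\ge\alpha n\log n$ we get $w\ge(\alpha/\beta)\log n$. So the last parenthesis in \eqref{eq:master} is at
    most $\kappa\log(2T)$, where $\kappa$ depends only on $\alpha$ and $\beta$. Now suppose that $\rho<\gamma n/T$. Dividing
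    \eqref{eq:master} by $n\log n$ gives
    \[
        \alpha\le4\beta\gamma+\frac{\beta}{\log n}+\frac\alpha4+24\beta\sqrt{\beta\gamma}+\kappa\gamma.
    \]
    This is false when $\gamma$ is small enough in terms of $\alpha$ and $\beta$, and $n$ is large.
\end{proof}

\subsection{Constructing the Short Lists}\label{sec:lists}
For $x\in\cX$, $c\in[m]$ and $a\in\Sigma$, let $x[c\leftarrow a]$ be the table obtained from $x$ by writing $a$ into cell $c$. It need not be
valid.

\begin{definition}\label{def:conflict}
    The triple $(x,c,a)$ is a \emph{conflict} if there are a question $q$ and a table $y\in\cX$ such that
    \begin{enumerate}[label=(\alph*)]
        \item $q$ has different answers in $x$ and in $y$,
        \item $y$ agrees with $x[c\leftarrow a]$ on $C_y(q)$, and
        \item $c\notin C_x(q)$.
    \end{enumerate}
\end{definition}

In words, the new content of $c$ completes a certificate for a new answer to $q$, while the certificate for the old answer stays intact. The
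following lemma, proved in Section~\ref{sec:conflicts}, bounds how often this happens.

\begin{lemma}[Few Conflicts]\label{lem:conflicts}
    For $c\in[m]$, let $U$ be a $(1-s)$-random subset of $[m]\setminus\{c\}$. Given $(U,X)$, draw $X'$ uniformly from
    $\{y\in\cX:y_U=X_U\}$. Let $\varepsilon_c$ be the probability that $(X',c,X_c)$ is a conflict. Then
    $\sum_c\varepsilon_c\le6\sqrt{mT\rho}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
    Call a cell \emph{heavy} in $x$ if it belongs to $C_x(\pre(v))$ for more than $T/\delta$ values $v\in[n]$, and \emph{light} otherwise.
    These $n$ certificates have total size at most $Tn$, so every $x\in\cX$ has at most $\delta n$ heavy cells. Define
    \[
        \Lambda(x,i)=\{\bot,f_x(i)\}\cup\bigl\{v\in[n]:C_x(\val(i))\cap C_x(\pre(v))\text{ contains a cell that is light in }x\bigr\}.
    \]
    Then $|\Lambda(x,i)|\le2+T\cdot T/\delta\le3T^2/\delta$.

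    Consider the following experiment. Starting from $\overline D$, discard each cell independently with probability $(s-p)/(1-p)\le s$, and
    let $U$ be the set of remaining cells. Then draw $X'$ uniformly from $\{y\in\cX:y_U=X_U\}$. Since $U\subseteq\overline D$, the
    distribution of $X'$ given $(D,X)$ depends only on $(D,X_{\overline D})$. Let $\mathcal F_c$ be the event that $c$ is heavy in $X'$ or
    $(X',c,X_c)$ is a conflict. We set
    \[
        L_i=\bigl\{v:\Pr[v\in\Lambda(X',i)\mid D,X]\ge1/4\bigr\},\qquad
        \Bad=\bigl\{c\in D:\Pr[\mathcal F_c\mid D,X]>1/4\bigr\}.
    \]
    The lists are determined by $(D,X_{\overline D})$, as required. We check the three properties.

    \begin{enumerate}[label=(\roman*),leftmargin=*]
        \item The probabilities in the definition of $L_i$ sum to at most $3T^2/\delta$. So at most $12T^2/\delta$ of them reach $1/4$.

        \item Condition on $c\in D$. Every other cell then lies in $U$ independently with probability
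              $(1-p)\bigl(1-\frac{s-p}{1-p}\bigr)=1-s$. So $(U,X,X')$ has the distribution in Lemma~\ref{lem:conflicts}. In particular, $X'$
              is uniform on $\cX$. By Markov's inequality,
              \[
                  \Pr[c\in\Bad]\le4p\Pr[\mathcal F_c\mid c\in D]\le4p\bigl(\Pr[c\text{ is heavy in }X]+\varepsilon_c\bigr).
              \]
              Summing over $c$ and applying Lemma~\ref{lem:conflicts} gives the bound.

        \item Fix $D$, $X$, $c$ and $i$ as in the statement, and let $v=f_X(i)$. Since $\bot\in L_i$, we may assume $v\ne\bot$. The set
              $W_X(i)\setminus\{c\}$ lies in $\overline D$, so it fails to lie in $U$ with probability at most $2Ts=1/2$. The event
              $\mathcal F_c$ has probability at most $1/4$. Hence, with probability at least $1/4$, we have $W_X(i)\subseteq U\cup\{c\}$ and
              $\mathcal F_c$ does not occur. It suffices to show that $v\in\Lambda(X',i)$ in this case.

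              This is clear if $f_{X'}(i)=v$. Otherwise, let $q$ be either $\val(i)$ or $\pre(v)$. The answers to $q$ in $X'$ and in $X$
              differ. Also, $X$ agrees with $X'[c\leftarrow X_c]$ on $U\cup\{c\}$, which contains $C_X(q)$. So conditions (a) and (b) of
              Definition~\ref{def:conflict} hold for the triple $(X',c,X_c)$ with $y=X$. This triple is not a conflict, and therefore
              $c\in C_{X'}(q)$. Thus $c$ belongs to both $C_{X'}(\val(i))$ and $C_{X'}(\pre(v))$. As $c$ is light in $X'$, we conclude that
              $v\in\Lambda(X',i)$.\qedhere
    \end{enumerate}
\end{proof}

\subsection{Analysis of the Conflicts}\label{sec:conflicts}
We first bound the probability of a conflict when the new word is uniformly random. We then replace that word by $X'_c$, and finally exchange
the roles of $X$ and $X'$.

\begin{proof}[Proof of Lemma~\ref{lem:conflicts}]
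    Fix $c$, and write $\lambda_c=\lambda_c(1-s)$ in the notation of Lemma~\ref{lem:uniform}. Let $\mu$ be the conditional distribution of
    $X_c$ given $(U,X_U)$. It is a function of $(U,X_U)$, and $\E[w-H(\mu)]=\lambda_c$. Call a word $a\in\Sigma$ \emph{excluded} if no
    $z\in\cX$ satisfies $z_U=X_U$ and $z_c=a$. If a $\theta$ fraction of the words are excluded, then $H(\mu)\le w+\log(1-\theta)\le
    w-\theta$. So if $Y$ is uniform on $\Sigma$ and independent of $(U,X)$, then
    \begin{equation}\label{eq:excluded}
        \Pr[Y\text{ is excluded}]\le\lambda_c.
    \end{equation}

    Suppose that $X=x$ and $Y=a$, where $(x,c,a)$ is a conflict, and fix witnesses $q$ and $y$ for it. The set $U$ is independent of
    $(X,Y)$. So it contains $(C_x(q)\cup C_y(q))\setminus\{c\}$ with probability at least $1-2Ts=1/2$. We claim that $a$ is then excluded.
    Indeed, let $z\in\cX$ satisfy $z_U=x_U$ and $z_c=a$. By (c), $z$ agrees with $x$ on $C_x(q)$. By (b), $z$ agrees with $y$ on $C_y(q)$.
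    So $q$ has the same answer in $x$, $z$ and $y$, contrary to (a). Together with \eqref{eq:excluded}, this gives
    \[
        \Pr[(X,c,Y)\text{ is a conflict}]\le2\lambda_c.
    \]

    Given $(U,X)$, the word $X'_c$ has distribution $\mu$, while $Y$ is uniform. By Pinsker's and Jensen's inequalities, the total variation
    distance between $(X,X'_c)$ and $(X,Y)$ is at most $\E\sqrt{w-H(\mu)}\le\sqrt{\lambda_c}$. Moreover, $X$ and $X'$ are independent and
    identically distributed given $(U,X_U)$, so $(X,X')$ and $(X',X)$ have the same distribution. Therefore
    \[
        \varepsilon_c=\Pr[(X,c,X'_c)\text{ is a conflict}]\le\min\bigl\{1,\,2\lambda_c+\sqrt{\lambda_c}\bigr\}\le3\sqrt{\lambda_c}.
    \]
    Finally, the Cauchy--Schwarz inequality and Lemma~\ref{lem:uniform} give
    $\sum_c\varepsilon_c\le3\sqrt{m\rho/s}=6\sqrt{mT\rho}$.
\end{proof}

\section{Data Structures for Both Queries}\label{sec:upper}
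By Proposition~\ref{prop:queries}, it suffices to compute $e_i$ and $R(v)$ for given $i,v\in[n]$.

With linear redundancy this is easy, along the lines of Acan, Chakraborty, Jo and Satti~\cite{ACJS21}. Store each $e_i$ in
$\lceil\log n\rceil$ bits. Also store the $2n$-bit string $1^{h(1)}0\,1^{h(2)}0\cdots1^{h(n)}0$ with a constant-time select
structure~\cite{CM96}. For $v>1$, the $(v-1)$-th zero is at position $R(v)+v-1$. So both queries take constant time, and the space is
$n\log n+O(n)=\log(n!)+O(n)$ bits.

For smaller redundancy we need a rank structure for strings over a small alphabet. Fix $K\ge1$, and put $\sigma=\lfloor(\log n)^{1/4}\rfloor$
and $B=\lfloor(\log n)^{1/2}\rfloor$. Let $b$ be a power of $B$ with $\log^{K+3}n\le b\le\log^{K+4}n$. We cut a string of length $n$ into
\emph{blocks} of length $b$, padding the last one. For a block $P$, let $N(P)$ be the number of distinct rearrangements of $P$.

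\begin{lemma}\label{lem:rank}
    A string $S\in\{0,\dots,\sigma-1\}^n$ can be stored in $\sum_P\log N(P)+O(n/\log^{K+1}n)$ bits, where $P$ ranges over its blocks, so that
    for any $k$ one can find $S[k]$, and the number of occurrences of every symbol in $S[1..k]$, in $O(1)$ probes.
\end{lemma}
\begin{proof}
    Build an aB-tree on each block, labeling each node by the vector of symbol counts below it. Then $|\Phi|\le(b+1)^\sigma$, so
    $B\log(b+|\Phi|)=o(w)$ and Lemma~\ref{lem:abtree} applies. The tree for $P$ takes $\log N(P)+2$ bits and has depth $\log_Bb=O(1)$. For
    each block, also store its root label, the symbol counts of the part of $S$ before it, and a pointer to its tree. This takes
    $O(\sigma\log n)$ bits per block, and $O(n/\log^{K+1}n)$ bits in total. To answer a query, walk to the leaf for position $k$, and add the
    labels of the left siblings along the path to the stored counts.
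\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
    Write each $z_i=e_i-1$ in base $\sigma$ with $d=\lceil\log_\sigma n\rceil=O(\log n/\log\log n)$ digits, most significant first. For
    $\ell\in[d+1]$, the \emph{$\ell$-th order} sorts the indices $i$ by the first $\ell-1$ digits of $z_i$, breaking ties by $i$. For
    $\ell\le d$, let $S_\ell$ list the $\ell$-th digits of the $z_i$ in the $\ell$-th order. We store $S_1,\dots,S_d$ by
    Lemma~\ref{lem:rank}, together with a pointer to each.

    \emph{Queries.} The indices whose digits start with a given prefix $u$ of length $\ell-1$ occupy a range $(a_u,a'_u]$ of positions in
    the $\ell$-th order. Here $a_u$ counts the indices with a smaller prefix, and the range may be empty. The empty prefix has range $(0,n]$.
    For a digit $j$, we obtain $a_{uj}$ by adding to $a_u$ the number of symbols less than $j$ in $S_\ell(a_u,a'_u]$. We obtain $a'_{uj}$ in
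    the same way from the symbols at most $j$. If an index has position $k\in(a_u,a'_u]$ and $S_\ell[k]=j$, then its position in the next
    order is $a_{uj}$ plus the number of occurrences of $j$ in $S_\ell(a_u,k]$. Each of these steps takes $O(1)$ probes. Starting from
    position $i$ in the first order, we thus read all digits of $z_i$ in $O(d)$ probes. Following instead the $d$ digits of $v-1$, we reach a
    range whose left end is $|\{i:z_i<v-1\}|=R(v)$.

    \emph{Space.} The lower-order terms in Lemma~\ref{lem:rank} add up to $O(n/\log^Kn)$ over the $d$ strings. It remains to bound the sum of
    $\log N(P)$ over all blocks. For any distribution $\mu$ on digits, all rearrangements of $P$ have the same probability under the product
    distribution $\mu^b$. Hence
    \begin{equation}\label{eq:block}
        \log N(P)\le\sum_{k=1}^b\log\frac1{\mu(P[k])}.
    \end{equation}

    Let $g$ be a power of $\sigma$ with $n/\log^{K+2}n\le g\le n/\log^{K+1}n$. Split $[0,\sigma^d-1]$ into consecutive \emph{segments} of
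    length $g$, and let $V_i$ be the union of the segments that meet $[i-1,n-1]$. Then $z_i\in V_i$ and $|V_i|\le n-i+1+2g$, and $V_i$
    depends only on $\lfloor(i-1)/g\rfloor$. Let $\mu_{i,\ell}$ be the distribution of the $\ell$-th digit of a uniform element of $V_i$,
    conditioned on its first $\ell-1$ digits being those of $z_i$. Writing $z_{i,\ell}$ for the $\ell$-th digit of $z_i$, we have
    \begin{equation}\label{eq:digits}
        \sum_{\ell=1}^d\log\frac1{\mu_{i,\ell}(z_{i,\ell})}=\log|V_i|.
    \end{equation}

    We claim that the $\ell$-th order splits into at most $\lceil n/g\rceil^2$ runs on each of which $\mu_{i,\ell}$ is constant. If
    $\sigma^{d-\ell+1}\le g$, then the numbers with a given prefix of length $\ell-1$ lie in one segment, so every $\mu_{i,\ell}$ is
    uniform. Otherwise, at most $\lceil n/g\rceil$ prefixes of length $\ell-1$ occur. The indices with a given prefix appear consecutively
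    and in increasing order, so they form at most $\lceil n/g\rceil$ runs with the same $V_i$. This proves the claim.

    Call a block \emph{exceptional} if it is padded or meets two runs. Each string has at most $\lceil n/g\rceil^2$ exceptional blocks, and
    each block has $\log N(P)\le b\log\sigma$. So the exceptional blocks contribute $(\log n)^{O(1)}$ bits in total. To every other block,
    apply \eqref{eq:block} with the distribution of its run. By \eqref{eq:digits}, these blocks contribute at most
    \[
        \sum_{i=1}^n\log(n-i+1+2g)=\log(n!)+\log\binom{n+2g}{2g}=\log(n!)+O(g\log n).
    \]
    Since $g\log n\le n/\log^Kn$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
    Part (i) follows from Theorem~\ref{thm:main} and the construction at the start of this section. For (ii), Theorem~\ref{thm:main} gives
    $t_1+t_2=\Omega(\min\{n/r,\log n/\log\log n\})$, which is $\Omega(\log n/\log\log n)$ in the stated range. Theorem~\ref{thm:upper}, with
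    $K+1$ in place of $K$, gives the matching upper bound.
\end{proof}

\end{document}
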